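# Sharp Limits on the Generation of Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Einstein's quadrupole formula suggests that a source of mass $M$ produces, at a distance $r$, a strain $h$ no larger than about $R_\text{S}/r$, where $R_\text{S}=2GM/c^2$. We replace this estimate by exact inequalities of linearized gravity, valid for all internal velocities and all multipole orders. First, we reduce the generation of radiation in a given direction to an algebraic problem. Second, we determine which periodic waveforms a source of given mass can emit, for four energy conditions. For the dominant energy condition, the excess of $rh$ over $R_\text{S}$ must have a root mean square of at most $R_\text{S}$, and every zero-mean waveform that obeys this inequality strictly is emitted by some source. The root-mean-square strain is thus at most $4GM/(c^2r)$, with an optimal constant, whereas the mass alone does not bound the peak strain. A bound for bursts is then derived. Finally, we obtain a sharp bound on the luminosity that does not depend on the frequency.

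## 1. Introduction

Einstein's quadrupole formulas [1] explain why gravitational waves are so weak, and why the first signal to be detected came from two merging black holes [2]. In their account of the theory, Le Tiec and Novak [3] derive these formulas in linearized gravity and use them to estimate the largest amplitude and luminosity of a source of given mass and size. Closely related upper limits are discussed in Ref. [4], and such estimates have recently served to constrain unknown sources of high-frequency radiation [5]. However, they are orders of magnitude only. They also assume slow motion, while the most powerful sources are relativistic.

Much is known beyond the quadrupole approximation for particular systems. The flux of a quasi-circular binary has been computed through 4.5 post-Newtonian order [6]. The error in the quadrupole formula has been estimated rigorously for collisionless matter, under a priori assumptions on the solution [7]. Peak luminosities in strong fields have been explored numerically [8, 9], and the ratio of thrust to power has been bounded for radiation of given multipolar content [10]. To our knowledge, no sharp inequality relating the strain to the mass of an *arbitrary* source is available, even in the linearized theory.

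In this paper, we establish such inequalities and prove their converses. We build on several classical ideas: the exact wave-zone solution of the linearized Einstein equation [11], the tensor virial theorem, the energy conditions [12], and the coherent emission by a stress pattern that moves at the speed of light. The last of these goes back to Gertsenshtein [13] and also underlies the end-fire arrays of Ref. [10].

Section 2 gives a qualitative discussion and summarizes the results. Sources and energy conditions are defined in Sec. 3, and the problem is reduced to an algebraic one in Sec. 4. The attainable waveforms are then determined in Sec. 5. Finally, Sec. 6 is devoted to the luminosity.

We set $G=c=1$, but restore these constants in the main formulas. The signature is $-,+,+,+$. Indices $\mu,\nu$ run over spacetime and $i,j$ over space. Brackets $\langle\cdot\rangle$ denote the average over one period, $x_+\equiv\max(x,0)$, and $|\cdot|$ is the Euclidean norm of an array of components.

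## 2. How Loud Can a Source Be?

We first recall the usual estimates and explain, qualitatively, what they leave out. We then summarize the exact statements that replace them.

### 2.1. Quadrupole estimates

For a source of size $R$, internal velocity $v$ and asymmetry $s\lesssim1$, the quadrupole formulas give [3]

$$h\sim\frac{R_\text{S}}{r}\Big(\frac vc\Big)^2 s\,,\qquad L\sim\frac{c^5}{4G}\Big(\frac{R_\text{S}}{R}\Big)^2\Big(\frac vc\Big)^6 s^2\,.\tag{1}$$

Extrapolating to $v\sim c$ suggests that $h\lesssim R_\text{S}/r$ for every source. Electromagnetism has no such limit, since a neutral antenna can carry any current. A gravitational limit is plausible because waves are generated by stresses, and energy conditions restrict the stress that a given energy can support.

### 2.2. Extended sources

A source that is larger than its wavelength can exploit two further effects. First, a stress pattern that moves toward the observer at the speed of light makes the whole source radiate in phase. Second, energy can travel along with that pattern. The same energy then supports the stress at many places, all of which are seen at a single retarded time.

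The second effect will be shown to allow arbitrarily large values of $rh/R_\text{S}$. However, energy that has crossed a bounded source must come back, so large values cannot be sustained.

### 2.3. Summary of the results

Let $h\equiv(h_+^2+h_\times^2)^{1/2}$ be the strain in a fixed direction, and define the *reduced amplitude*

$$\alpha\equiv\lim_{r\to\infty}\frac{r\,h}{R_\text{S}}\,,\tag{2}$$

a function of retarded time. Our main result is that every periodic source obeying the dominant energy condition satisfies

$$\big\langle(\alpha-1)_+^2\big\rangle\leqslant1\,,\tag{3}$$

and that, apart from the case of equality, this is the *only* restriction on a smooth waveform of zero mean. Table 1 lists the analogous results for three other conditions, which are defined in Sec. 3.2.

**Table 1.** Constraint on the waveform for four classes of matter, and the resulting least upper bounds.

| Class of matter | Constraint | $\langle\alpha\rangle$ | $\langle\alpha^2\rangle^{1/2}$ | $\max\alpha$ |
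|---|---|---|---|---|
| $\mathcal N$: null energy condition | $\langle\alpha\rangle\leqslant2$ | $2$ | $\infty$ | $\infty$ |
| $\mathcal D$: dominant energy condition | $\langle(\alpha-1)_+^2\rangle\leqslant1$ | $2$ | $2$ | $\infty$ |
| $\mathcal F$: fluids, Maxwell fields, strings | $\langle\alpha^2\rangle\leqslant1$ | $1$ | $1$ | $\infty$ |
| $\mathcal S_w$: stress at most $w$ times energy density | $\max\alpha\leqslant\frac{2w}{1-w}$ and $\big\langle\max\big(\alpha,\frac{2w}{1+w}\big)\big\rangle\leqslant2w$ | $2w$ | $\frac{2w}{\sqrt{1-w^2}}$ | $\frac{2w}{1-w}$ |

The ratio $w$ plays the role of $(v/c)^2$, so the last row is an exact version of the first estimate (1).

Like the derivation in Ref. [3], ours neglects the self-gravity of the source. We do not know whether Eq. (3) has a counterpart in the nonlinear theory. Moreover, optimality always refers to the class of all conserved energy-momentum tensors that obey the stated condition. The equations of motion of a particular material may impose further restrictions.

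## 3. Sources and Energy Conditions

To make these statements precise, we must define a source, its waveform, and the four classes of matter.

### 3.1. Isolated sources

A *source* is a smooth symmetric tensor field on Minkowski spacetime such that $\partial_\mu T^{\mu\nu}=0$, which vanishes outside a ball $|\vec x|\leqslant R$, and whose mass $M=\int T^{00}\,\mathrm d^3x$ is positive. Except in Sec. 5.4, sources are periodic in time, with period $P$.

The total momentum is constant and equals the time derivative of $\int x^iT^{00}\,\mathrm d^3x$. That integral is bounded if the source is periodic, or if $T^{00}\geqslant0$. In both cases the total momentum vanishes.

The retarded solution of $\Box\bar h^{\mu\nu}=-16\pi T^{\mu\nu}$ is

$$\bar h^{\mu\nu}(t,\vec x)=4\int\frac{T^{\mu\nu}(t-|\vec x-\vec y|,\vec y)}{|\vec x-\vec y|}\,\mathrm d^3y\,.$$

Set $\vec x=r\vec n$ with $|\vec n|=1$, and let $r\to\infty$ at fixed $u=t-r$. Since $|\vec x-\vec y|=r-\vec n\cdot\vec y+O(1/r)$, one finds $r\bar h^{\mu\nu}\to4H^{\mu\nu}$, where

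$$H^{\mu\nu}(u,\vec n)\equiv\int T^{\mu\nu}(u+\vec n\cdot\vec y,\vec y)\,\mathrm d^3y\,.\tag{4}$$

This is an integral over a *null plane*. The quadrupole formula follows from neglecting the term $\vec n\cdot\vec y$, which we shall keep.

Choose an inertial basis $(e_0,e_1,e_2,e_3)$ with $e_3=\vec n$, write $z$ for the third spatial coordinate, and introduce the null vectors $k=e_0+e_3$, $\ell=e_0-e_3$ and $m=e_1+\mathrm ie_2$. With the notation $T(x,y)\equiv T_{\mu\nu}x^\mu y^\nu$, we have

$$\begin{aligned}T(k,k)&=T^{00}-2T^{03}+T^{33}\,,&T(k,\ell)&=T^{00}-T^{33}\,,\\T(\ell,\ell)&=T^{00}+2T^{03}+T^{33}\,,&T(m,m)&=T^{11}-T^{22}+2\mathrm iT^{12}\,.\end{aligned}\tag{5}$$

The transverse-traceless (TT) projection gives $h_+=\frac12(\bar h^{11}-\bar h^{22})$ and $h_\times=\bar h^{12}$. Hence the *waveform* reads

$$\mathcal A(u)\equiv\lim_{r\to\infty}r\,(h_++\mathrm ih_\times)=2H(m,m)\,,\qquad\alpha=\frac{|H(m,m)|}{M}\,.\tag{6}$$

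### 3.2. Energy conditions as cones

Each of our conditions requires $T^{\mu\nu}$ to lie, at every event, in a closed convex cone of symmetric tensors.

- The cone $\mathcal N$ is defined by $T(x,x)\geqslant0$ for all null vectors $x$.
- The cone $\mathcal D$ is defined by $T(x,y)\geqslant0$ for all future-directed causal vectors $x$ and $y$.
- The cone $\mathcal F$ is the closed convex cone generated by three families of tensors: those of perfect fluids with energy density $\varepsilon$ and pressure $|p|\leqslant\varepsilon$, those of Maxwell fields, and those of Nambu–Goto strings. The last have the form $x\odot y\equiv\frac12(x\otimes y+y\otimes x)$, with $x,y$ null and future-directed [14]. This class includes collisionless gases and plasmas.
- For $0<w<1$, the cone $\mathcal S_w$ is defined by requiring all eigenvalues of $T^{ij}$ to be at most $wT^{00}$ in absolute value, in the rest frame of the source.

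One has $\mathcal F\subset\mathcal D\subset\mathcal N$. A tensor that reads $\mathrm{diag}(\varepsilon;p_1,p_2,p_3)$ in some orthonormal frame belongs to $\mathcal N$ if and only if $\varepsilon+p_i\geqslant0$ for all $i$, and to $\mathcal D$ if and only if $|p_i|\leqslant\varepsilon$ for all $i$ [12].

We shall need the fact that $U\equiv e_0\otimes e_0$, the tensor of dust at rest, is an *interior point* of all four cones. This is clear for $\mathcal S_w$. Since every future-directed causal vector is a sum of future-directed null vectors, $\mathcal F$ contains $x\odot y$ for all such causal vectors. It thus contains $U\pm U$, the tensors $U\pm e_0\odot e_i=e_0\odot(e_0\pm e_i)$, and

$$U\pm e_i\odot e_j=\tfrac12\big[(e_0+e_i)\odot(e_0\pm e_j)+(e_0-e_i)\odot(e_0\mp e_j)\big]\,.$$

By convexity, $\mathcal F$ contains a neighborhood of $U$, and so do $\mathcal D$ and $\mathcal N$.

### 3.3. Bounds on the transverse stress

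The four conditions restrict the radiating component $T(m,m)$ as follows:

$$|T(m,m)|\leqslant\begin{cases}2T^{00}+T^{11}+T^{22}&\text{in }\mathcal N\,,\\ T(k,\ell)+\sqrt{T(k,k)\,T(\ell,\ell)}&\text{in }\mathcal D\,,\\ \sqrt{T(k,k)\,T(\ell,\ell)}&\text{in }\mathcal F\,,\\ 2wT^{00}&\text{in }\mathcal S_w\,.\end{cases}\tag{7}$$

Indeed, a rotation about $e_3$ changes only the phase of $T(m,m)$ and preserves the right-hand sides. We may thus assume that $T(m,m)=T^{11}-T^{22}\geqslant0$. The last inequality is then immediate. The first follows from $T^{00}+T^{22}\geqslant0$, which is the average of the null energy condition over the two vectors $e_0\pm e_2$.

For the second, consider the unit timelike vector $v=\frac12(\lambda k+\lambda^{-1}\ell)$, with $\lambda>0$. The inequality $T(v+e_1,v-e_1)\geqslant0$ gives $T^{11}\leqslant T(v,v)$. Averaging over the null vectors $v\pm e_2$ gives $-T^{22}\leqslant T(v,v)$. Therefore

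$$T(m,m)\leqslant2T(v,v)=T(k,\ell)+\tfrac12\lambda^2\,T(k,k)+\tfrac12\lambda^{-2}\,T(\ell,\ell)\,,$$

and it remains to take the infimum over $\lambda$.

The third inequality is preserved under sums, by the Cauchy–Schwarz inequality, and under limits. It is thus enough to check it on the generators. Every causal vector obeys $|x\cdot m|^2\leqslant(x\cdot k)(x\cdot\ell)$. This proves the claim for $x\odot y$. It also proves it for a perfect fluid, because the term $p\,\eta_{\mu\nu}$ does not contribute when contracted twice with $k$, $\ell$ or $m$. For a Maxwell field, set $\phi_\pm=(E_1+\mathrm iE_2)\pm\mathrm i(B_1+\mathrm iB_2)$ in Heaviside–Lorentz units. Then $T(k,k)=|\phi_+|^2$, $T(\ell,\ell)=|\phi_-|^2$ and $T(m,m)=-\phi_+\phi_-$, so equality holds.

## 4. Reduction to Null Planes

Having described the local restrictions on matter, we turn to those that follow from conservation of energy and momentum. In this section, $\mathcal C$ is any closed convex cone that has $U$ in its interior.

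### 4.1. From a source to a profile

Let $\tilde T^{\mu\nu}(u,\vec y)\equiv T^{\mu\nu}(u+z,\vec y)$. By the chain rule, the conservation law reads $\partial_u(\tilde T^{0\nu}-\tilde T^{3\nu})+\partial_j\tilde T^{j\nu}=0$. Hence, for any smooth function $f(\vec y)$,

$$\frac{\mathrm d}{\mathrm du}\int f\,\big(\tilde T^{0\nu}-\tilde T^{3\nu}\big)\,\mathrm d^3y=\int\tilde T^{j\nu}\,\partial_jf\,\mathrm d^3y\,.\tag{8}$$

For $f=1$, the integral on the left is the flux of four-momentum through the null plane. By Gauss's theorem, it equals the flux through a slice of constant $t$, namely $(M,\vec0)$. Thus $H^{\mu\nu}$ is determined by the mass and by its spatial part $S^{ij}$:

$$H^{00}=M+S^{33}\,,\qquad H^{0i}=S^{3i}\,,\qquad H^{ij}=S^{ij}\,.\tag{9}$$

We denote this tensor by $H[M,S]$. Substituting into Eq. (5) gives

$$H(k,k)=H(k,\ell)=M\,,\qquad H(\ell,\ell)=M\beta\,,\qquad\beta(u)\equiv1+\frac{4S^{33}}{M}\,.\tag{10}$$

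For $f=y^j$, Eq. (8) shows that $S^{ij}$ is the derivative of a periodic function. This is a virial theorem on null planes:

$$\langle S^{ij}\rangle=0\,,\quad\text{so that}\quad\langle\mathcal A\rangle=0\quad\text{and}\quad\langle\beta\rangle=1\,.\tag{11}$$

Finally, if $T^{\mu\nu}$ takes its values in $\mathcal C$, so does the integral (4).

Let us call *profile of mass $M$* any smooth, periodic, symmetric matrix $S^{ij}(u)$ of zero mean such that $H[M,S]\in\mathcal C$ for all $u$. We have shown that every periodic source in $\mathcal C$ defines a profile in each direction.

### 4.2. From a profile to a source

Conversely, let $S^{ij}$ be a profile of mass $M'$, and let $M>M'$. Since $S^{ij}$ has zero mean, there is a periodic matrix $Y^{ij}(u)$ of zero mean such that $\ddot Y^{ij}=S^{ij}$. It obeys $|\dot Y|\leqslant P\langle|S|\rangle$ and $|Y|\leqslant P^2\langle|S|\rangle$.

Choose two smooth, nonnegative functions $\varphi(\vec x)$ and $\chi(\vec x)$ of compact support and unit integral, with $\chi>0$ on the support of $\varphi$. Set $X^{ij}=\varphi(\vec x)\,Y^{ij}(t-z)$ and define

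$$T^{ij}=\partial_t^2X^{ij}\,,\qquad T^{0i}=-\partial_t\partial_jX^{ij}\,,\qquad T^{00}=\partial_i\partial_jX^{ij}+M'\varphi+(M-M')\chi\,.\tag{12}$$

This tensor is identically conserved, is periodic, and has mass $M$. Since $T^{ij}=\varphi\,S^{ij}(t-z)$, the spatial part of its integral (4) in the direction $e_3$ is exactly $S^{ij}(u)$.

It remains to check the energy condition. Expanding the derivatives in Eq. (12) gives

$$T=\varphi\,H[M',S](t-z)+\big[(M-M')\,\chi\,U+\Delta\big]\,,\tag{13}$$

where

$$\Delta^{ij}=0\,,\qquad\Delta^{0i}=-\dot Y^{ij}\partial_j\varphi\,,\qquad\Delta^{00}=Y^{ij}\partial_i\partial_j\varphi-2\dot Y^{3j}\partial_j\varphi\,.\tag{14}$$

The first term in Eq. (13) lies in $\mathcal C$ by assumption. To control the second, take $\varphi=R^{-3}\varphi_1(\vec x/R)$ and $\chi=R^{-3}\chi_1(\vec x/R)$, with $\varphi_1$ and $\chi_1$ fixed and supported in the unit ball. Outside the support of $\varphi$, $\Delta$ vanishes. On that support, and for $R\geqslant P$,

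$$\chi\geqslant c_1R^{-3}\,,\qquad|\Delta|\leqslant c_2R^{-3}\,\frac PR\,\langle|S|\rangle\,,$$

with positive numerical constants $c_1$ and $c_2$. Because $U$ is an interior point of $\mathcal C$, the bracket in Eq. (13) lies in $\mathcal C$ as soon as

$$R\geqslant C\,P\,\max\Big(1,\frac{\langle|S|\rangle}{M-M'}\Big)\,,\tag{15}$$

where $C$ depends only on the cone. Therefore, *every profile of mass $M'$ is produced exactly by a source in $\mathcal C$ of any mass $M>M'$.*

Multiplying $T^{\mu\nu}$ by a positive constant changes neither $\alpha$ nor the energy conditions. Any reduced amplitude obtained in this way can thus be obtained with a metric perturbation that is arbitrarily small everywhere.

## 5. Amplitude of Gravitational Waves

By the previous section, finding the attainable waveforms amounts to finding the possible functions $2S(m,m)$ among all profiles. We now solve this algebraic problem for each of the four cones.

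### 5.1. Necessary conditions

Apply the inequalities (7) to $H^{\mu\nu}$. For $\mathcal N$, Eqs. (6) and (9) give $M\alpha\leqslant2M+2S^{33}+S^{11}+S^{22}$. By Eq. (11), the average of this inequality is $\langle\alpha\rangle\leqslant2$.

For the next two cones, $\beta\geqslant0$ and Eq. (10) gives

$$\alpha\leqslant1+\sqrt\beta\quad\text{in }\mathcal D\,,\qquad\alpha\leqslant\sqrt\beta\quad\text{in }\mathcal F\,.\tag{16}$$

Since $\langle\beta\rangle=1$, we obtain $\langle(\alpha-1)_+^2\rangle\leqslant1$ and $\langle\alpha^2\rangle\leqslant1$, respectively.

For $\mathcal S_w$, let $\gamma\equiv H^{00}/M=1+S^{33}/M$. The inequality $|S^{33}|\leqslant wH^{00}$ and Eq. (7) yield

$$\frac1{1+w}\leqslant\gamma\leqslant\frac1{1-w}\,,\qquad\alpha\leqslant2w\gamma\,,\qquad\langle\gamma\rangle=1\,.\tag{17}$$

Hence $\max\big(\alpha,\frac{2w}{1+w}\big)\leqslant2w\gamma\leqslant\frac{2w}{1-w}$, which implies both constraints in the last row of Table 1.

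### 5.2. Sufficient conditions

Let $\mathcal A(u)$ be a smooth periodic function of zero mean that satisfies one row of Table 1 with strict inequalities. For $M'<M$ close enough to $M$, these remain true for $\alpha'\equiv|\mathcal A|/(2M')$. By Sec. 4.2, it suffices to find a profile of mass $M'$ such that $2S(m,m)=\mathcal A$.

Let $\Pi$ be the matrix whose only nonzero entries are

$$\Pi^{11}=-\Pi^{22}=\tfrac14\,\mathrm{Re}\,\mathcal A\,,\qquad\Pi^{12}=\Pi^{21}=\tfrac14\,\mathrm{Im}\,\mathcal A\,.$$

It has zero mean, it obeys $2\Pi(m,m)=\mathcal A$, and its transverse eigenvalues are $\pm M'\alpha'/2$. We shall add to $\Pi$ a stress that does not radiate along $e_3$. In doing so, we use the fact that a continuous periodic function can be uniformly approximated from above by smooth ones.

#### Null energy condition

Choose a smooth function $g\geqslant\alpha'$ with $\langle g\rangle<2$, and set

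$$S=\Pi+\tfrac12M'\big(g-\langle g\rangle\big)(e_1\otimes e_1+e_2\otimes e_2)\,.$$

Then $H[M',S]$ has energy density $M'$, no energy flux, and principal pressures $0$ and $\frac12M'(g-\langle g\rangle\pm\alpha')>-M'$. It thus belongs to $\mathcal N$.

#### Dominant energy condition

Choose a smooth function $\beta>(\alpha'-1)_+^2$ with $\langle\beta\rangle=1$, and set

$$S=\Pi+\tfrac14M'(\beta-1)\,e_3\otimes e_3\,.\tag{18}$$

Equation (9) gives $H[M',S]=\Pi+\frac14M'(\beta\,k\otimes k+\ell\otimes\ell+2\,k\odot\ell)$. Consider the orthonormal frame made of $\frac12(\beta^{1/4}k\pm\beta^{-1/4}\ell)$ and of the transverse eigenvectors of $\Pi$. In that frame,

$$H[M',S]=\tfrac12M'\,\mathrm{diag}\big(\sqrt\beta+1\,;\ \alpha',\,-\alpha',\ \sqrt\beta-1\big)\,.\tag{19}$$

This tensor belongs to $\mathcal D$, because $\alpha'\leqslant1+\sqrt\beta$.

#### Fluids, fields and strings

Use Eq. (18) with $\beta=\alpha'^2+1-\langle\alpha'^2\rangle$. The diagonal matrix in Eq. (19) equals

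$$\mathrm{diag}(1;0,0,-1)+\frac{\sqrt\beta+\alpha'}2\,\mathrm{diag}(1;1,-1,1)+\frac{\sqrt\beta-\alpha'}2\,\mathrm{diag}(1;-1,1,1)\,.$$

The first term describes strings along the third axis, and the other two describe transverse magnetic fields. The coefficients are nonnegative, so the sum belongs to $\mathcal F$.

#### Bounded stresses

The function $\max\big(\frac{\alpha'}{2w},\frac1{1+w}\big)$ stays strictly below $\frac1{1-w}$ and has a mean smaller than $1$. It therefore has a smooth strict majorant with the same two properties. A suitable convex combination $\gamma$ of that majorant and of the constant $\frac1{1-w}$ has mean $1$, and obeys Eq. (17) with $\alpha'$ in place of $\alpha$. Set

$$S=\Pi+M'(\gamma-1)\,e_3\otimes e_3\,.$$

Its eigenvalues are at most $wM'\gamma=wH^{00}$ in absolute value, as required.

For $w\leqslant1/3$, this profile has the form (18) with $\beta=4\gamma-3>0$ and $\alpha'\leqslant1$. The source can then be chosen in $\mathcal S_w\cap\mathcal D$.

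### 5.3. Mean and peak amplitudes

We have established the following result.

*Let $\mathcal C$ be one of the cones $\mathcal N$, $\mathcal D$, $\mathcal F$, $\mathcal S_w$. In every direction, the waveform of a periodic source of mass $M$ in $\mathcal C$ has zero mean and obeys the constraint in Table 1. Conversely, every smooth periodic function of zero mean that obeys this constraint strictly is the exact waveform, in a prescribed direction, of a source of mass $M$ in $\mathcal C$ with the same period.*

In particular, since $\alpha\leqslant1+(\alpha-1)_+$, Eq. (3) and the triangle inequality give $\langle\alpha^2\rangle^{1/2}\leqslant2$ in $\mathcal D$. Restoring units, we find, to leading order in $1/r$,

$$\big\langle h_+^2+h_\times^2\big\rangle^{1/2}\leqslant\frac{4GM}{c^2r}\quad\text{in }\mathcal D\,,\qquad\big\langle h_+^2+h_\times^2\big\rangle^{1/2}\leqslant\frac{2GM}{c^2r}\quad\text{in }\mathcal F\,.\tag{20}$$

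In $\mathcal S_w$, averaging $\big(\gamma-\frac1{1+w}\big)\big(\frac1{1-w}-\gamma\big)\geqslant0$ gives $\langle\gamma^2\rangle\leqslant1/(1-w^2)$, and hence $\langle\alpha^2\rangle\leqslant4w^2/(1-w^2)$.

To see that all entries of Table 1 are optimal, consider $\mathcal A=R_\text{S}\,\alpha(u)\,e^{2\pi\mathrm iu/P}$, where $\alpha\geqslant0$ is smooth and has period $P/2$. Such a waveform has zero mean. Three choices of $\alpha$ suffice.

- Constant functions approach all the bounds on $\langle\alpha\rangle$, as well as both bounds (20).
- Smooth approximations from below of the step function equal to $\frac{2w}{1\mp w}$ during a fraction $\frac{1\mp w}2$ of the time approach the two other bounds for $\mathcal S_w$.
- Pulses of fixed shape and height $\frac12\delta^{-1/2}$, lasting a fraction $\delta$ of the time, are attainable in $\mathcal F$, and hence in $\mathcal D$ and $\mathcal N$. In $\mathcal N$, the height $\delta^{-1}$ is attainable. Letting $\delta\to0$ gives the infinite entries.

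The last example also shows that, in $\mathcal D$ and $\mathcal F$, no moment $\langle\alpha^q\rangle$ with $q>2$ is bounded. Thus, for relativistic sources in these classes, the estimate $h\lesssim R_\text{S}/r$ holds for the root mean square but fails for the peak.

The second bound (20) is saturated by a familiar, though distributional, solution of the equations of motion. A straight Nambu–Goto string of tension $\mu$ rotating in the plane $z=0$ is described by $\xi\equiv x^1+\mathrm ix^2=\Omega^{-1}\sin(\Omega s)\,e^{\mathrm i\Omega t}$, with $|s|\leqslant\pi/(2\Omega)$. Its mass is $M=\pi\mu/\Omega$, and along the rotation axis

$$H(m,m)=\mu\int\big[(\partial_t\xi)^2-(\partial_s\xi)^2\big]\,\mathrm ds=-M\,e^{2\mathrm i\Omega u}\,,$$

so that $\alpha=1$ at all times. No periodic arrangement of fluids, Maxwell fields and strings of the same mass has a larger root-mean-square strain.

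### 5.4. Bursts

We now drop periodicity and consider any source in $\mathcal D$. Equations (8)–(10) and (16) still hold. Since $\tilde T(k,\ell)$ is nonnegative and has integral $M$, its centroid

$$Z(u)\equiv\frac1M\int z\,\tilde T(k,\ell)\,\mathrm d^3y$$

obeys $|Z|\leqslant R$. Adding the components $\nu=0$ and $\nu=3$ of Eq. (8), with $f=z$, gives $M\dot Z=H^{03}+H^{33}=2S^{33}$, that is, $\beta=1+2\dot Z$. Therefore, over any interval of retarded time of duration $\tau$,

$$\int(\alpha-1)_+^2\,\mathrm du\leqslant\tau+\frac{4R}c\,.\tag{21}$$

In $\mathcal F$, the same bound holds for $\int\alpha^2\,\mathrm du$. For the root-sum-square amplitude used in searches for bursts, Eq. (21) implies

$$h_\text{rss}\equiv\Big(\int h^2\,\mathrm du\Big)^{1/2}\leqslant\frac{2GM}{c^2r}\Big(\sqrt\tau+\sqrt{\tau+4R/c}\Big)\,.\tag{22}$$

The coefficient of $\tau$ in Eq. (21) is optimal, as is seen by observing a periodic source for a long time. We do not claim that the coefficient of $R$ is optimal, but a term of that order is necessary. Indeed, take a smooth zero-mean waveform with $\langle\alpha^2\rangle=1/8$ that is supported, in each period, in an interval of duration $\tau$. Use the profile for $\mathcal F$ with $M'=M/2$. Then $\langle|S|\rangle/M$ is bounded by a numerical constant, so Eq. (15) allows $R=C'P$, with $C'$ independent of $\tau$. Since $(\alpha-1)_+^2\geqslant\frac12\alpha^2-1$, the left-hand side of Eq. (21) is at least $R/(16C')-\tau$.

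The largest root-mean-square strain that can be sustained for a time $\tau\ll R/c$ is thus of order $(R_\text{S}/r)\sqrt{R/(c\tau)}$.

## 6. Limits on the Luminosity

In the previous section, we bounded the amplitude of the waves. We now bound the mean power radiated by a periodic source, which is given by [3]

$$L=\frac1{16\pi}\int\big\langle|\dot{\mathcal A}|^2\big\rangle\,\mathrm d\Omega=\frac1{2\pi}\int\big\langle|\dot H^\text{TT}|^2\big\rangle\,\mathrm d\Omega\,,\tag{23}$$

where $H^\text{TT}$ is the TT part of $H^{ij}$ with respect to the direction $\vec n$.

### 6.1. Luminosity at a given frequency

Let $\alpha_*$ be the least upper bound on $\langle\alpha^2\rangle^{1/2}$ in Table 1, and let $L_\omega$ be the power in the harmonic of angular frequency $\omega>0$. By Parseval's identity, the bound on the strain is equivalent to

$$\sum_{\omega>0}\frac1{\omega^2}\frac{\mathrm dL_\omega}{\mathrm d\Omega}\leqslant\frac{GM^2}{4\pi c}\,\alpha_*^2\,,\tag{24}$$

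which is therefore sharp. In particular, no source in $\mathcal D$ emits more than $GM^2\omega^2/(\pi c)$ per unit solid angle at frequency $\omega$, however large and directive it may be.

Define the root-mean-square frequency $\bar\omega$ by $\bar\omega^2\int\langle|\mathcal A|^2\rangle\,\mathrm d\Omega=\int\langle|\dot{\mathcal A}|^2\rangle\,\mathrm d\Omega$. Equation (23) then gives

$$L\leqslant\frac{c^5}{4G}\Big(\frac{\bar\omega R_\text{S}}c\Big)^2\alpha_*^2\,.\tag{25}$$

This is a rigorous form of the second estimate (1), to which it reduces for $\bar\omega\sim v/R$ and $\alpha_*\sim s\,(v/c)^2$. We do not claim that its constant is optimal, since one source need not saturate Eq. (24) in all directions at once.

### 6.2. A bound independent of the frequency

The bound (25) weakens as the frequency grows. A uniform bound follows from a trace inequality on the sphere. Such inequalities and their best constants are well known in harmonic analysis [15, 16], and we include a short proof of the one that we need.

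Let $f$ be smooth and of compact support, and let $\hat f(\vec q)=\int f\,e^{-\mathrm i\vec q\cdot\vec x}\,\mathrm d^3x$. The function $\psi(q)=q\hat f(q\vec n)$ vanishes at $q=0$ and at infinity. Integrating $(|\psi|^2)'$ on each side of $q=\omega$ gives

$$|\psi(\omega)|^2\leqslant\int_0^\infty|\psi|\,|\psi'|\,\mathrm dq\,.$$

Moreover, $|\psi'|^2=q^2|\partial_q\hat f|^2+\partial_q(q|\hat f|^2)$, and the last term integrates to zero. We integrate over $\vec n$, and use the Cauchy–Schwarz inequality and Plancherel's theorem, to obtain

$$\omega^2\int|\hat f(\omega\vec n)|^2\,\mathrm d\Omega\leqslant\|\hat f\|_2\,\|\nabla\hat f\|_2=8\pi^3\,\|f\|_2\,\|rf\|_2\,.\tag{26}$$

Here and below, $r=|\vec x|$ is the radial coordinate inside the source. The same inequality holds for $\omega<0$, by reversing $\vec n$, and for matrix-valued $f$.

Let $\sigma^{ij}=\sum_\omega\sigma^{ij}_\omega(\vec x)\,e^{-\mathrm i\omega t}$ be the traceless part of the stress $T^{ij}$, and write $\|\sigma\|^2\equiv\big\langle\int|\sigma|^2\,\mathrm d^3x\big\rangle$. The traceless part of $H^{ij}$ is $\sum_\omega\hat\sigma^{ij}_\omega(\omega\vec n)\,e^{-\mathrm i\omega u}$, and the TT projection cannot increase its norm. Equations (23) and (26) thus give $L\leqslant4\pi^2\sum_\omega\|\sigma_\omega\|_2\|r\sigma_\omega\|_2$. By the Cauchy–Schwarz inequality,

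$$L\leqslant\frac{4\pi^2G}{c^3}\,\|\sigma\|\,\|r\sigma\|\,.\tag{27}$$

This can be expressed in terms of the energy density. The eigenvalues of $T^{ij}$ lie in $[-wT^{00},wT^{00}]$, where we set $w=1$ for a source in $\mathcal D$. Since $|\sigma|^2$ is a convex function of these eigenvalues, it is largest at a vertex of the cube, so that $|\sigma|^2\leqslant\frac83(wT^{00})^2$. Hence

$$L\leqslant\frac{32\pi^2G}{3c^3}\,w^2\,\|T^{00}\|\,\|rT^{00}\|\,.\tag{28}$$

### 6.3. Optimal antennas

One might expect the conservation laws, the TT projection or the energy condition to lower the constant in Eq. (27). They do not.

To see this, take the profile $S=\mathrm{Re}(\bar m\otimes\bar m\,e^{\mathrm i\omega u})$ with $M'=1$. It has $\alpha'=2$ and $\beta=1$, so it is a profile for $\mathcal D$ by Eq. (19). Insert it into Eq. (12), with $\varphi$ and $\chi$ fixed, and let $\omega\to\infty$. Since $\Delta=O(1/\omega)$, the source lies in $\mathcal D$ for a suitable $M-M'=O(1/\omega)$. Then

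$$T^{00}=\varphi+O(1/\omega)\,,\qquad|\sigma|^2=2\varphi^2\,.$$

In a direction $\vec n$, one has $H^{ij}=\mathrm{Re}\big[\bar m^i\bar m^je^{\mathrm i\omega u}\,\hat\varphi\big(\omega(e_3-\vec n)\big)\big]$, so that

$$L=\frac{\omega^2}{4\pi}\int\big|(\bar m\otimes\bar m)^\text{TT}\big|^2\,\big|\hat\varphi\big(\omega(e_3-\vec n)\big)\big|^2\,\mathrm d\Omega\,.$$

On the forward hemisphere, use the transverse components $q_\perp$ of $-\omega\vec n$ as coordinates, for which $\omega^2\mathrm d\Omega\geqslant\mathrm d^2q_\perp$. At fixed $q_\perp$, the first factor of the integrand tends to $4$, and the argument of $\hat\varphi$ tends to $(q_\perp,0)$. Fatou's lemma and Plancherel's theorem give

$$\liminf_{\omega\to\infty}L\geqslant\frac1\pi\int|\hat\varphi(q_\perp,0)|^2\,\mathrm d^2q_\perp=4\pi\int\Big(\int\varphi\,\mathrm dz\Big)^2\mathrm d^2x_\perp\,.\tag{29}$$

Now take a thin rod, $\varphi\propto g(z)\,b(x_\perp/\delta)$, with $b$ a fixed bump function. As $\delta\to0$, the ratio of the right-hand side of Eq. (29) to $\|\varphi\|_2\|r\varphi\|_2$ tends to

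$$\frac{4\pi\big(\int g\,\mathrm dz\big)^2}{\|g\|_2\,\|zg\|_2}\,.$$

Finally, let $g$ run through smooth truncations of $(1+z^2)^{-1}$, the extremal function in Carlson's inequality [17]. Then $\int g\,\mathrm dz\to\pi$, while $\|g\|_2^2$ and $\|zg\|_2^2$ both tend to $\pi/2$. The ratio tends to $8\pi^2$.

Since $|\sigma|^2=2\varphi^2$, we conclude that *the constant $4\pi^2$ in Eq. (27) is optimal, even among sources that obey the dominant energy condition.* For those sources, the best constant in Eq. (28) lies between $8\pi^2$ and $32\pi^2/3$. We have not closed this gap of a factor $4/3$.

### 6.4. Orders of magnitude

Suppose that the energy density nowhere exceeds $\kappa$ times its average $3Mc^2/(4\pi R^3)$ over the ball that contains the source. Then Eq. (28) gives

$$L\leqslant2\pi\kappa\,w^2\,\frac{c^5}G\Big(\frac{R_\text{S}}R\Big)^2\,.\tag{30}$$

The linear dependence on the density contrast $\kappa$ cannot be improved in $\mathcal D$. Indeed, a thin uniform cylinder of cross section $a$ along a diameter has $\kappa\simeq2\pi R^2/(3a)$. For smooth approximations of it, the lower bound (29) approaches $4\pi M^2/a\simeq\frac32\kappa\,(R_\text{S}/R)^2$.

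Thus, at fixed density contrast, the compactness limits the mean luminosity at every frequency, including far outside the domain of the quadrupole formula. For instance, consider a mechanical apparatus with $M=10^3~\text{kg}$, $R=1~\text{m}$, $\kappa=30$ and $w=10^{-12}$, values that correspond roughly to the density and strength of steel. However fast it is driven, and however its parts are phased, Eq. (30) shows that it radiates less than $2\times10^{-17}~\text{W}$.
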